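# Exactly Solvable Semiclassical Cauchy Problems for the Sine-Gordon Equation and the Classification of Reflectionless Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckingham and Miller computed the scattering data of a one-parameter family of kink-shaped Cauchy data for the semiclassical sine-Gordon equation. They found these data to be reflectionless along a sequence of dispersion parameters $\varepsilon\downarrow0$. We extend their result in three ways. First, we compute the complete scattering data, for every $\varepsilon>0$, of a four-parameter family that contains theirs. Second, we prove a converse: among all $L^1$-Sobolev data independent of $\varepsilon$, only their kinks and the hyperbolic-secant impulses are reflectionless for infinitely many $\varepsilon$. Third, we deform their family into periodic data that generate finite-gap solutions along an explicit sequence $\varepsilon\downarrow0$.

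## 1. Introduction

The sine-Gordon equation
$$\varepsilon^2u_{tt}-\varepsilon^2u_{xx}+\sin u=0 \tag{1.1}$$
governs a continuous chain of coupled pendula, and also the magnetic flux in a long Josephson junction, where $\varepsilon$ is very small. In the semiclassical Cauchy problem one prescribes $u(x,0)=f(x)$ and $\varepsilon u_t(x,0)=g(x)$, with $f$ and $g$ independent of $\varepsilon$. We call real data *admissible* if $f(-\infty)=0$ and
$$1-\cos f,\ \sin f,\ f',\ f'',\ g,\ g'\in L^1(\mathbb R).$$
The integer $q=f(+\infty)/2\pi$ is the topological charge. For such data the problem is solved by inverse scattering [K, BM1]. When the reflection coefficient vanishes, the inverse step is finite-dimensional linear algebra.

Two families are known to be reflectionless for arbitrarily small $\varepsilon$. Let $L>0$ and $\mu,x_*\in\mathbb R$. The *kinks*
$$f=\pm4\arctan e^{(x-x_*)/L},\qquad g=2\mu\operatorname{sech}\frac{x-x_*}{L} \tag{1.2}$$
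are those of Buckingham and Miller [BM1], up to translation, dilation and $u\mapsto2\pi-u$. The *impulses*
$$f=0,\qquad g=2\mu\operatorname{sech}\frac{x-x_*}{L} \tag{1.3}$$
come from the potentials of Satsuma and Yajima [SY], because for $f=0$ the eigenvalue problem is that of Zakharov and Shabat [BM3]. For other impulse profiles, the asymptotic theory in [BM2, BM3, LM] replaces the true scattering data by a reflectionless approximation, the *fluxon condensate*. The concluding section of [BM1] asks for more general data, including data of other charges.

In Section 2 we compute the scattering data of a four-parameter family containing (1.2) and (1.3) up to symmetries (Theorem 2.2). It includes asymmetric kinks and charge-zero data with $f\not\equiv0$. The formulae hold for every $\varepsilon>0$. They include the proportionality constants, which [BM1] gives only in the reflectionless cases.

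Section 3 contains our main result, Theorem 3.7: **admissible data are reflectionless for infinitely many $\varepsilon$ if and only if they have the form (1.2) or (1.3).** No analyticity, symmetry or monotonicity is assumed. In particular, no such sequence of exact solutions exists when $|q|\ge2$.

On a periodic domain there are new sequences of exact solutions. In Section 4 we give two elliptic deformations of the kinks, each finite-gap of genus at most $2N+1$ at $\varepsilon=\gamma/(2N+1)$ for an explicit $\gamma$ (Theorem 4.2).

*Remark 1.* Several of our tools are known.

- The system solved in Section 2 is the two-level model of Demkov and Kunike [DK]. Changing the independent variable to obtain new solvable coefficients is a device of Natanzon [Na] and of Bambini and Berman [BB]. The members with $f=0$ are the pulses of [BB].
- The link between meromorphic eigenfunctions and local evenness of a potential goes back to Duistermaat and Grünbaum [DG]; see also Gesztesy and Weikard [GW].
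- The count in Section 3.3 is a Mason–Stothers argument for a section of the Legendre family. Related bounds are in [UU].
- Section 4 adapts Hermite's method for Lamé's equation. Its closest predecessor is the theorem of Biondini, Luo, Oregero and Tovbis [BLOT] on the Zakharov–Shabat potential $A\operatorname{dn}x$, which corresponds to $f=0$.

*On notation.* A prime denotes $d/dx$, a star denotes complex conjugation, and $\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. We write $F$ for the Gauss hypergeometric function and $(a)_n$ for the rising factorial. Throughout,
$$D=\frac14\Big(z+\frac1z\Big),\qquad E=\frac14\Big(z-\frac1z\Big),\qquad w=e^{if/2},\qquad H=\sin^2\frac f2+\frac{g^2}4 .$$
Thus $2H$ is the pendulum energy of the data.

## 2. Scattering Theory for a Four-Parameter Family

In the symmetric gauge of [BM1], the eigenvalue problem at $t=0$ is
$$i\varepsilon\mathbf J'=(\mathbf m\cdot\boldsymbol\sigma)\mathbf J,\qquad \mathbf m=\Big(-D\sin\frac f2,\ \frac g4,\ E\cos\frac f2\Big). \tag{2.1}$$
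Let $\mathbf O=e^{if\sigma_2/4}$. The Jost solutions are fixed by $\mathbf j_1^\pm\sim e^{-iEx/\varepsilon}\mathbf O\mathbf e_1$ and $\mathbf j_2^\pm\sim e^{iEx/\varepsilon}\mathbf O\mathbf e_2$ as $x\to\pm\infty$. For real $z$,
$$\mathbf j_1^-=S_{22}\,\mathbf j_1^+-S_{21}\,\mathbf j_2^+ . \tag{2.2}$$
The data are *reflectionless* if $S_{21}\equiv0$. The *eigenvalues* are the zeros of $S_{22}$ in $\operatorname{Im}z>0$. At each of them $\mathbf j_1^-=\eta\,\mathbf j_2^+$, and $\eta$ is the *proportionality constant*.

### 2.1. Transformation to a hypergeometric equation

Fix real $a,b,c,\nu$ with $b>a$ and $c\ge0$. Assume either that $a+b>0$, or that $a+b<0$ and $c>0$. Put
$$r(s)=\sqrt{(a\tanh s+b)^2+c^2\operatorname{sech}^2s},\qquad x=\int_0^sr(s')\,ds',$$
and define the data by
$$\cos\frac f2=\frac{a\tanh s+b}{r(s)},\qquad \sin\frac f2=\frac{c\operatorname{sech}s}{r(s)},\qquad g=\frac{2\nu\operatorname{sech}s}{r(s)} . \tag{2.3}$$
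These data are admissible, with $q=0$ if $a+b>0$ and $q=1$ if $a+b<0$. With $\ell_\pm=|b\pm a|$, there are constants $x_\pm$ such that $x=\ell_\pm s+x_\pm+o(1)$ as $s\to\pm\infty$. Set
$$R^2=(c^2-a^2)E^2+\frac{c^2+\nu^2}4,\qquad A,B=\frac{iaE\pm R}\varepsilon,\qquad C=\frac12-\frac{i(b-a)E}\varepsilon,$$
$$\tau=\frac{1+\tanh s}2,\qquad \theta=\frac E\varepsilon\big(a\log(2\cosh s)+bs\big).$$

**Proposition 2.1.** *For $\operatorname{Im}z\ge0$ and $z\ne0$, we have $\mathbf j_1^-=e^{-iEx_-/\varepsilon}(e^{-i\theta}\phi_1,\,e^{i\theta}\phi_2)^{\mathsf T}$, where*
$$\phi_1=F(A,B;C;\tau),\qquad \phi_2=\frac{i}{\varepsilon C}\Big(cD-\frac{i\nu}2\Big)\tau^CF(C-A,C-B;C+1;\tau).$$

*Proof.* Substituting this form into (2.1) gives
$$i\varepsilon\frac{d\phi_1}{d\tau}=-\Big(cD+\frac{i\nu}2\Big)\tau^{-C}(1-\tau)^{C-A-B-1}\phi_2,$$
$$i\varepsilon\frac{d\phi_2}{d\tau}=-\Big(cD-\frac{i\nu}2\Big)\tau^{C-1}(1-\tau)^{A+B-C}\phi_1 .$$
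Since $D^2=E^2+\frac14$, we have $AB=-(c^2D^2+\nu^2/4)/\varepsilon^2$. Both equations then follow from the differentiation formulae for $F$ and Euler's identity $F(A,B;C;\tau)=(1-\tau)^{C-A-B}F(C-A,C-B;C;\tau)$.

As $s\to-\infty$ we have $\phi_1\to1$, $e^{2i\theta}\phi_2=O(\tau^{1/2})$ and $\theta=E(x-x_-)/\varepsilon+o(1)$. This is the required normalization. ∎

### 2.2. The scattering data

Define
$$U=\frac{\Gamma(C)\Gamma(C-A-B)}{\Gamma(C-A)\Gamma(C-B)},\qquad V=\frac i\varepsilon\Big(cD-\frac{i\nu}2\Big)\frac{\Gamma(C)\Gamma(1+A+B-C)}{\Gamma(1+A)\Gamma(1+B)} .$$
Let $\ell=\max(|a|,|b|)$, $\Lambda=\frac12\sqrt{c^2+\nu^2}$ and $\delta=(1-q)/2$. For each integer $n\ge0$ with $(n+\delta)\varepsilon<\Lambda$, let $\kappa_n$ be the positive root of
$$\big(\ell\kappa+(n+\delta)\varepsilon\big)^2=(a^2-c^2)\kappa^2+\Lambda^2 . \tag{2.4}$$

**Theorem 2.2.** *For the data (2.3) and every $\varepsilon>0$,*
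$$\big(e^{-iE(x_+-x_-)/\varepsilon}S_{22},\ e^{iE(x_++x_-)/\varepsilon}S_{21}\big)=\begin{cases}(U,\,-V),&q=0,\\(-V,\,-U),&q=1.\end{cases}$$
*The eigenvalues are $z=2i\kappa_n\pm\sqrt{1-4\kappa_n^2}$, except that for $q=1$ and $n=0$ the only one is $z=i(\nu+2\Lambda)/c$. The proportionality constants are*
$$\eta=(-1)^ne^{\kappa_n(x_++x_-)/\varepsilon}\,\frac{(\frac12+\ell_+\kappa_n/\varepsilon)_n}{(\frac12+\ell_-\kappa_n/\varepsilon)_n}\times\begin{cases}\dfrac{i(cD-i\nu/2)}{(n+\frac12)\varepsilon+\ell_-\kappa_n},&q=0,\\[2mm]1,&q=1.\end{cases}$$

*Proof.* For real $z$, Gauss's summation formula gives $(\phi_1,\phi_2)\to(U,V)$ as $\tau\to1$. In this limit $\theta=(-1)^qE(x-x_+)/\varepsilon+o(1)$. If $q=0$ then $\mathbf O\to\mathbb I$. If $q=1$ then $\mathbf O\mathbf e_1\to-\mathbf e_2$ and $\mathbf O\mathbf e_2\to\mathbf e_1$. Comparison with (2.2) gives $S_{22}$ and $S_{21}$.

For $\operatorname{Im}z>0$ write $E=i\kappa$, so that $\operatorname{Re}\kappa>0$. The gamma functions in the numerator of $S_{22}$ are then finite. Up to exchanging $A$ and $B$, the zeros are as follows.

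- If $q=0$, they occur when $C-A=-n$ with $n\ge0$.
- If $q=1$, they occur when $A=-n$ with $n\ge1$, and when $cD=i\nu/2$. The last condition gives $z=i(\nu+2\Lambda)/c$, where $AB=0$.

Eliminating $R$ gives (2.4). This quadratic in $\kappa$ has positive coefficients of $\kappa^2$ and, except when $n+\delta=0$, of $\kappa$. It therefore has a root with positive real part exactly when $(n+\delta)\varepsilon<\Lambda$, and that root is real and unique.

At an eigenvalue, $\eta\,e^{-\kappa_n(x_++x_-)/\varepsilon}$ is the value at $\tau=1$ of $\phi_2$ if $q=0$, and of $\phi_1$ if $q=1$. In each case the series terminates, and $F(-n,\beta;\gamma;1)=(\gamma-\beta)_n/(\gamma)_n$ gives the stated value. ∎

**Corollary 2.3.** *The kink (1.2) is reflectionless exactly for $\varepsilon=L\sqrt{1+\mu^2}/(2N+1)$, $N\ge0$. The impulse (1.3) with $\mu\ne0$ is reflectionless exactly for $\varepsilon=L|\mu|/(2N)$, $N\ge1$.*

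*Proof.* Translations and $(f,g)\mapsto(-f,-g)$ preserve $|S_{21}|$. Take $(a,b,c,\nu)=(-L,0,L,\mu L)$ for the kink and $(0,L,0,\mu L)$ for the impulse. By the reflection formula, $|S_{21}|\cosh(\pi LE/\varepsilon)$ equals $|\cos(\pi L\sqrt{1+\mu^2}/2\varepsilon)|$ and $|\sin(\pi\mu L/2\varepsilon)|$, respectively. ∎

This recovers the sequences of [BM1] and [SY].

## 3. Classification of Reflectionless Initial Data

In this section $(f,g)\ne(0,0)$ is admissible and is reflectionless for every $\varepsilon$ in an infinite set $\mathcal E$.

Let $\mathcal M$ be the field of quotients of exponential polynomials $\sum P_j(x)e^{\lambda_jx}$. Its members have Nevanlinna characteristic $T(r)=O(r)$. By Proposition A.1 in the appendix, $w$ and $g$ belong to $\mathcal M$, so we may take $x$ complex. Reality of the data gives
$$w(x^*)=1/w(x)^*,\qquad g(x^*)=g(x)^*. \tag{3.1}$$
We also have $g^2=4H+(w-w^{-1})^2$.

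### 3.1. Residue conditions

For a solution $(J_1,J_2)^{\mathsf T}$ of (2.1), put $\psi_\pm=J_1\mp iJ_2$. Then
$$i\varepsilon\begin{bmatrix}\psi_+\\\psi_-\end{bmatrix}'=\begin{bmatrix}g/4&\beta_+\\\beta_-&-g/4\end{bmatrix}\begin{bmatrix}\psi_+\\\psi_-\end{bmatrix},\qquad \beta_\pm=\frac{zw^{\pm1}-z^{-1}w^{\mp1}}4, \tag{3.2}$$
and $\beta_+\beta_-=E^2+\frac14\sin^2(f/2)$. The function $p=i\varepsilon\psi_+'/\psi_+$ satisfies
$$p^2+i\varepsilon\Big(p-\frac g4\Big)'-i\varepsilon\frac{\beta_+'}{\beta_+}\Big(p-\frac g4\Big)=E^2+\frac H4 . \tag{3.3}$$

Let $\varepsilon\in\mathcal E$. By Proposition A.1, for all but finitely many $z$ every solution of (3.2) is $w^{1/2}$ times a vector with entries in $\mathcal M$. Moreover, one solution has
$$\psi_+=w^{1/2}e^{-iEx/\varepsilon}\big(1+a_1(x)z^{-1}+\dots+a_n(x)z^{-n}\big),\qquad a_j\in\mathcal M. \tag{3.4}$$

**Lemma 3.1.** *The function $H$ has at least one pole, and all its poles have order at most two. At a point where $H$ is finite, $w$ has neither a simple pole nor a simple zero.*

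*Proof.* Fix a large $z$ and rewrite (3.3) as
$$E^2+\frac H4+\frac{i\varepsilon}4\Big(g'-g\frac{\beta_+'}{\beta_+}\Big)=p^2+i\varepsilon p'-i\varepsilon p\frac{\beta_+'}{\beta_+}.$$
Both $p$ and $\beta_+'/\beta_+$ are constant multiples of logarithmic derivatives of members of $\mathcal M$. So the right side has at most double poles. By the lemma on the logarithmic derivative [Ha], its proximity function is $O(\log r)$.

Using two values of $\varepsilon$, we see that $H$ has both properties. If $H$ had no pole, it would be a polynomial. Since $H\to0$ along the real axis, the data would then vanish.

Suppose now that $H$ is finite at a simple pole or zero of $w$. Then $g\sim\pm w$ or $g\sim\pm w^{-1}$ there. The matrix in (3.2) thus has a simple pole whose residue is nonzero and nilpotent. Some solution therefore contains a logarithm, which is impossible. ∎

Define $\Omega_n(f,g)=\int_0^g\big(\sin^2(f/2)+t^2/4\big)^n\,dt$. It is odd in $g$, and $\partial_g\Omega_n=H^n$.

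**Lemma 3.2.** *At every point of $\mathbb C$ and for every $n\ge0$,*
$$\operatorname{Res}H^{n+1}=0,\qquad \operatorname{Res}\,\Omega_n(f,g)f'=0,\qquad \operatorname{Res}\,(f')^2=0. \tag{3.5}$$

*Proof.* Expand the function $p$ given by (3.4) as $z/4+\sum_{j\ge0}p_jz^{-j}$. For $j\ge1$, the coefficient $p_j$ is a constant plus the derivative of a meromorphic function, so it has no residues.

On the other hand, (3.3) determines the $p_j$ recursively as polynomials in $\varepsilon$, with meromorphic coefficients independent of $\varepsilon$. For example, $p_0=-\varepsilon f'/4$ and
$$p_1=\frac H2-\frac14+\varepsilon\Big(\frac{f'g}4+\frac{ig'}2\Big)+\varepsilon^2\Big(\frac{(f')^2}8+\frac{if''}2\Big).$$
Since $\mathcal E$ is infinite, the coefficient of each power of $\varepsilon$ in each $p_j$, $j\ge1$, has no residues. The $\varepsilon^2$ term of $p_1$ gives the third condition.

Now write $p=p^{(0)}+\varepsilon p^{(1)}+\cdots$, each term being a series in $1/z$. Then $p^{(0)}=Q:=\sqrt{E^2+H/4}$, and expanding in $1/E$ gives the first condition.

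For the next term, use $\beta_+\beta_-=Q^2-g^2/16$ and $\beta_+'/\beta_+-\beta_-'/\beta_-=iDEf'/(\beta_+\beta_-)$. These give
$$2ip^{(1)}=\frac{Q'}Q-\frac{\beta_+'}{\beta_+}-\frac{g'-g\beta_+'/\beta_+}{4Q}=\frac{d}{dx}\log\bigg(\frac Q{\beta_+}\sqrt{\frac{4Q-g}{4Q+g}}\bigg)+\frac{iDE\,gf'}{8Q\beta_+\beta_-}.$$
The argument of the logarithm is $w^{-1}(1+O(1/z))$, so that term contributes no residues to negative powers of $z$. Hence all coefficients of $gf'/(Q\beta_+\beta_-)$ are free of residues. Finally,
$$\frac g{8Q\beta_+\beta_-}=\int_0^g\Big(4E^2+\sin^2\frac f2+\frac{t^2}4\Big)^{-3/2}dt ,$$
and expanding in $1/E$ gives the second condition. ∎

### 3.2. Symmetry about the poles of $H$

The rest of the proof uses only Lemmas 3.1 and 3.2, membership in $\mathcal M$, reality and decay. These properties survive real affine changes of $x$ and the separate sign changes $f\mapsto-f$ and $g\mapsto-g$.

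**Proposition 3.3.** *Let $x_0$ be a pole of $H$, and let $m\ge0$ be the order of the zero or pole of $w$ at $x_0$. Then the pole of $H$ is double, $m$ is zero or odd, and*
$$w(2x_0-x)=(-1)^mw(x),\qquad g(2x_0-x)=-g(x).$$

*Proof.* Put $\xi=x-x_0$. Since $\operatorname{Res}H=0$, we have $H=h\xi^{-2}+\cdots$ with $h\neq0$. If the lowest odd term of $H$ were $h_j\xi^{j-2}$, then for $2n=j+1$ we would have $\operatorname{Res}H^n=nh^{n-1}h_j\neq0$. So $H$ is even in $\xi$. If $m>0$, we may assume that $w$ has a pole.

*Case $m\le1$.* The functions $W=\xi^mw$ and $G=\xi g$ are holomorphic, with values $w_0\ne0$ and $g_0$ at $\xi=0$. They satisfy
$$4\xi^2H=G^2-\xi^{2-2m}W^2+2\xi^2-\xi^{2+2m}W^{-2}.$$
In particular $g_0^2-mw_0^2=4h\ne0$.

Suppose $W$ and $G$ are not both even. Let $j=2n+1$ be the lowest odd exponent that occurs, with terms $\alpha w_0\xi^j$ in $W$ and $g_j\xi^j$ in $G$. Evenness of $H$ gives
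$$g_0g_j=mw_0^2\alpha .$$

The function $\xi^{2n+2}\Omega_nf'$ is holomorphic in $\xi^2,W,\xi W',G$. It is even when $W$ and $G$ are replaced by their even parts. Its coefficient of $\xi^j$, which is $\operatorname{Res}\Omega_nf'$, therefore equals the first variation about those even parts. The variations are $\delta f=-2i\alpha\xi^j+\cdots$ and $\delta g=g_j\xi^{j-1}+\cdots$. Integrating by parts,
$$0=\operatorname{Res}\Omega_nf'=\operatorname{Res}H^n(f'\,\delta g-g'\,\delta f)=2ih^n(mg_j-g_0\alpha).$$
The two linear equations for $(\alpha,g_j)$ have determinant $\pm4h\neq0$, so $\alpha=g_j=0$. This contradiction shows that $W$ and $G$ are even.

*Case $m\ge2$.* Near $x_0$ we have $(1+|H|)/|w|^2\to0$, and for a fixed sign
$$g=\mathcal G(w,H):=\pm w\big(1+(4H-2)w^{-2}+w^{-4}\big)^{1/2}.$$
Regard $w$ and $H$ as independent variables. Then $\Omega_n/w$ and $1/(w\mathcal G)$ are Laurent series in even powers of $w$. Let $L_n(w,H)$ and $\Theta(w,H)$ be their termwise primitives in $w$. Both are odd in $w$, and
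$$\partial_HL_n=2H^n\Theta,\qquad \Theta=\mp w^{-1}\big(1+O((1+|H|)|w|^{-2})\big).$$
On a small circle around $x_0$, Lemma 3.2 gives
$$0=\oint\Omega_n\frac{dw}w=\oint\big(dL_n-\partial_HL_n\,dH\big)=-2\oint H^nH'\,\Theta\,dx .$$
As a function of $\xi$, $\Theta$ is holomorphic and vanishes at $0$. If its lowest even term were $\Theta_j\xi^j$, then for $j=2n+2$ the last integrand would have residue $-2h^{n+1}\Theta_j\neq0$. So $\Theta$ is odd in $\xi$.

Now $H$ is even in $\xi$, and $\Theta(\cdot,H)$ is odd and is injective for large $w$. Hence $w$ is odd in $\xi$. It follows that $m$ is odd and that $g=\mathcal G(w,H)$ is odd. ∎

**Proposition 3.4.** *After a real translation and dilation of $x$, we have $H=\gamma^2\operatorname{sech}^2x$ with $\gamma>0$, and $w$ and $g$ are rational functions of $v=e^x$. At $v=0$ and $v=\infty$ they satisfy $w^2=1$ and $g=0$.*

*Proof.* The poles of $H$ are nonreal and occur in conjugate pairs. If $x_1$ and $x_2$ are poles, then $2(x_1-x_2)$ and its conjugate are periods of $H$, by Proposition 3.3. A decaying function $H\not\equiv0$ has no real period, so all poles lie on one vertical line.

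Normalize the pair nearest the real axis to be $\pm i\pi/2$. By reflection, the poles are exactly $i\pi/2+i\pi\mathbb Z$. By (3.1), $m$ is the same at $\pm i\pi/2$. Composing the two reflections shows that $w$ and $g$ have period $2\pi i$.

A nonconstant $2\pi i$-periodic function with $T(r)=O(r)$ takes each value finitely often in a period strip. By Picard's theorem it is rational in $v$. The values at $v=0,\infty$ are the limits at $x=\mp\infty$.

Finally, partial fractions give $H=h_1\operatorname{sech}^2x+h_2\operatorname{sech}x\tanh x$ with real $h_1,h_2$. Since $H\ge0$ on $\mathbb R$, we must have $h_2=0$ and $h_1>0$. ∎

### 3.3. The remaining zeros and poles of $w$

Call a zero or pole of $w$ *extra* if $H$ is finite there. By Lemma 3.1, its order $k$ is at least $2$. We must show that there are none. Put
$$X=\tfrac12(1-w^2-gw),\qquad X^\sharp=\tfrac12(1-w^2+gw).$$
These satisfy
$$XX^\sharp=-w^2H,\qquad (X-1)(X^\sharp-1)=w^2(1-H). \tag{3.6}$$
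It follows that the extra points are of four types.

| Type | Behavior of the data | Behavior of $X$ |
|---|---|---|
| 1 | $w=\infty$, $g\sim w$ | pole of order $2k$ |
| 2 | $w=\infty$, $g\sim-w$ | $X\to H\neq0$, $\operatorname{ord}(X-1)=\operatorname{ord}(H-1)$ |
| 3 | $w=0$, $g\sim1/w$ | zero of order $2k$ |
| 4 | $w=0$, $g\sim-1/w$ | $\operatorname{ord}(X-1)=2k+\operatorname{ord}(H-1)$ |

At all other points where $H$ is finite and nonzero, $X\ne0,\infty$ and $\operatorname{ord}(X-1)\le\operatorname{ord}(H-1)$. Also $X=0$ at $v=0,\infty$. By (3.1), conjugation exchanges types 1 and 3, and types 2 and 4.

On whichever sphere is in use below, let $n_j$ be the number of points of type $j$ and $d_j\ge2n_j$ the sum of their orders. Let $m$ be the order at $x=\pm i\pi/2$. We use the following consequence of the Riemann–Hurwitz formula: *a rational function of degree $d\ge1$ takes the values $0,1,\infty$ at no fewer than $d+2$ distinct points.*

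**Proposition 3.5.** *If $m$ is odd, then the data are a kink (1.2).*

*Proof.* By Proposition 3.3, $w^2$ and $gw$ are invariant under $x\mapsto i\pi-x$. So $X$ is a rational function of $y=\sinh x$, and we count on the $y$-sphere. Orders in $x$ and $y$ agree except at $y=\pm i$. After sign changes, we may assume that $w$ has its pole at $y=i$, and that $g\sim w$ there if $m\ge3$.

At $y=i$, $X$ has a pole of order $m$ in $y$. For $m\ge3$ this is because $X\sim-w^2$. For $m=1$ it follows from (3.6), since $X$ and $X^\sharp$ have at most double poles in $x$. At $y=-i$, (3.6) shows that $X=0$ if $m\ge3$, and that $X\ne0,1,\infty$ if $m=1$.

Put $\chi=1$ if $m\ge3$ and $\chi=0$ if $m=1$. Counting poles, the degree of $X$ is $d=m+2d_1$, which is odd. There are $1+n_1$ distinct poles and, including $y=\infty$, $1+\chi+n_1$ distinct zeros. Here $n_1\le(d-m)/4$.

Since $H-1$ has two zeros in $y$, counting solutions of $X=1$ gives $d=2d_4+j$ with $0\le j\le2$. Parity forces $j=1$. So there are at most $1+n_4\le1+(d-1)/4$ distinct solutions. Therefore
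$$d+2\le3+\chi+\frac{d-m}2+\frac{d-1}4,\qquad\text{that is,}\qquad d\le3+4\chi-2m\le1 .$$
Hence $d=m=1$ and $d_1=d_4=0$. By conjugation, there are no extra points at all.

It follows that $w=\pm(v+i)/(v-i)=\pm(\tanh x+i\operatorname{sech}x)$. Then $g^2=4(\gamma^2-1)\operatorname{sech}^2x$, which gives (1.2). ∎

**Proposition 3.6.** *If $m=0$, then the data are an impulse (1.3).*

*Proof.* Now we count on the $v$-sphere. The reflection $x\mapsto i\pi-x$ fixes $w$ and changes the sign of $g$, so it exchanges types 1 and 2. Thus all the $n_j$ have a common value $n$, and all the $d_j$ equal $d_1$.

The function $X$ has simple poles at $v=\pm i$, so its degree is $d=2+2d_1$. It has $n+2$ distinct poles and $n+2$ distinct zeros. The points of type 4 account for at least $d-2$ solutions of $X=1$, so there are at most $n+2$ distinct solutions. Therefore
$$4n\le2d_1\le3n+2 .$$
Hence $n\le2$ and every extra point has order exactly $2$. If $n=0$, then $w$ is constant and $g^2=4\gamma^2\operatorname{sech}^2x$, which gives (1.3).

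Suppose that $n\in\{1,2\}$. Since $w$ is a function of $y$, we have $w=\pm(P/\widetilde P)^2$. Here $P$ is a monic polynomial in $y$ of degree $n$ with simple roots different from $\pm i$, and $\widetilde P$ has the conjugate coefficients and is coprime to $P$. Consider
$$\frac{P''\widetilde P-2P'\widetilde P'+P\widetilde P''}{P\widetilde P}=(\log P\widetilde P)''-\frac{(f')^2}{16}.$$
The double poles on the right cancel, and the residues vanish by (3.5). This function is rational in $v$ and vanishes at $v=0,\infty$, so it is zero. Writing $2^nP=\sum c_je^{jx}$, we obtain
$$\sum_{j,l}(j-l)^2c_jc_l^*\,e^{(j+l)x}=0. \tag{3.7}$$

If $n=1$, then $2P=e^x+c_0-e^{-x}$. The constant term of (3.7) is $-8$, a contradiction.

If $n=2$, then $4P=e^{2x}+e^{-2x}+c_1(e^x-e^{-x})+c_0$. The coefficients of $e^{3x},e^{2x},e^x$ and $1$ in (3.7) give
$$\operatorname{Re}c_1=\operatorname{Re}c_0=\operatorname{Re}(c_1c_0^*)=0,\qquad |c_1|=2 .$$
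So $P=y^2\pm iy+\frac12$. With $\zeta=2y^2+1$ and $Z=(\zeta^2+2\zeta-2)^2$, this yields
$$\Big(\frac{g\cosh x}2\Big)^2=\gamma^2-(1+y^2)\sin^2\frac f2=\gamma^2-\frac{16\zeta^2(\zeta^2-1)(\zeta^2-2\zeta+2)^2}{Z^2}.$$

The function $g\cosh x$ is invariant under the reflection, so it is rational in $y$. Hence $Y=\frac12Zg\cosh x$ is a real polynomial in $y$. Its square is even and is nonzero at $y=0$, so $Y$ is a polynomial in $\zeta$, of degree at most four. We have
$$(\gamma Z-Y)(\gamma Z+Y)=16\zeta^2(\zeta^2-1)(\zeta^2-2\zeta+2)^2 .$$
The two factors are real quartics. They are coprime, because $Z$ has no root in common with the right side. So one is a multiple of $(\zeta^2-2\zeta+2)^2$ and the other is a multiple of $\zeta^2(\zeta^2-1)$. Adding them,
$$2\gamma(\zeta^2+2\zeta-2)^2=\alpha_1(\zeta^2-2\zeta+2)^2+\alpha_2\zeta^2(\zeta^2-1).$$
The constant terms give $\alpha_1=2\gamma$, while the cubic terms give $\alpha_1=-2\gamma$. This contradicts $\gamma>0$. ∎

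Propositions 3.3–3.6 and Corollary 2.3 together prove the following.

**Theorem 3.7.** *Nonzero admissible data are reflectionless for infinitely many $\varepsilon>0$ if and only if they are a kink (1.2) or an impulse (1.3). The reflectionless values of $\varepsilon$ are then exactly those listed in Corollary 2.3.*

## 4. Periodic Initial Data

Let $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ have modulus $k\in(0,1)$ and quarter-periods $K$ and $iK'$. For $\mu\in\mathbb R$, consider the two families
$$\cos\frac f2=\operatorname{sn}x,\quad \sin\frac f2=\operatorname{cn}x,\quad g=2\mu\operatorname{dn}x,\qquad \gamma=\sqrt{\mu^2+k^{-2}}, \tag{4.1}$$
$$\cos\frac f2=k\operatorname{sn}x,\quad \sin\frac f2=\operatorname{dn}x,\quad g=2\mu k\operatorname{cn}x,\qquad \gamma=\sqrt{\mu^2+1}. \tag{4.2}$$
At $k=1$ both reduce to the data of [BM1].

Let $\mathbf T(z)$ be the monodromy matrix of (2.1) over $[0,4K]$, and let $\Delta=\operatorname{tr}\mathbf T$. This trace depends only on $\lambda=z^2$ and is conserved by (1.1). The solution is *finite-gap* if $\Delta^2-4$ has finitely many zeros of odd order in $\lambda\ne0$. These zeros, together with $0$ and $\infty$, are the branch points of the spectral curve.

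**Proposition 4.1.** *If $\varepsilon=\gamma/(2N+1)$, then $\varepsilon\mathbf n'=2\,\mathbf m\times\mathbf n$ has a nonzero $4K$-periodic solution. Its components are Laurent polynomials in $z$ with exponents between $-2N-1$ and $2N+1$, with $n_2$ even and $n_1,n_3$ odd in $z$.*

*Proof.* Let $(\varphi_1,\varphi_2,\varphi_3)$ be $(\operatorname{cn},\operatorname{dn},\operatorname{sn})$ for (4.1) and $(\operatorname{dn},\operatorname{cn},\operatorname{sn})$ for (4.2). Then $m_j$ is a multiple of $\varphi_j$. Put $\xi=x-iK'$. Each $\varphi_j$ is odd in $\xi$ and has a simple pole at $\xi=0$. Moreover $w$ has a simple pole there, and $H\sim-\gamma^2\xi^{-2}$.

Expand $\mathbf m=\sum_{l\ge0}\mathbf m_l\xi^{2l-1}$. Since $\mathbf m\cdot\mathbf m=E^2+H/4$, the operator $2\mathbf m_0\times$ has eigenvalues $0$ and $\pm\gamma$. We determine a principal part $\sum_{l=0}^N\mathbf n_l\xi^{2l-2N-1}$ from
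$$\big(\varepsilon(2l-2N-1)-2\mathbf m_0\times\big)\mathbf n_l=2\sum_{j=1}^l\mathbf m_j\times\mathbf n_{l-j}. \tag{4.3}$$
For $l=0$ there is a nonzero solution, because $\varepsilon(2N+1)=\gamma$. For $1\le l\le N$ the operator on the left is invertible, because $\varepsilon(2l-2N-1)\in(-\gamma,0)$.

To follow the dependence on $z$, use the coordinates $\big(n_2,\ z^{-1}(n_3-in_1),\ z(n_3+in_1)\big)$. This change is a conjugation of $\mathbf n\cdot\boldsymbol\sigma$, and it turns $\mathbf m$ into
$$\tfrac14\big(g,\ w-\lambda^{-1}w^{-1},\ \lambda w^{-1}-w\big).$$
So $\mathbf m_0$, and with it $\mathbf n_0$, becomes independent of $\lambda$. By induction, $\mathbf n_l$ becomes a Laurent polynomial in $\lambda$ with exponents between $-l$ and $l$. In the original coordinates, the principal part therefore has the stated degrees and parities.

Every odd principal part at $\xi=0$ belongs to a unique element of $\varphi_j\,\mathbb C[\operatorname{sn}^2]$, which depends linearly on it. Use this to define $n_j$. The first component of $\varepsilon\mathbf n'-2\mathbf m\times\mathbf n$ lies in $\varphi_2\varphi_3\,\mathbb C[\operatorname{sn}^2]$, and similarly for the other two. Every nonzero element of these spaces has a pole at $\xi=0$. By (4.3) the three components have no pole there, so they vanish. ∎

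**Theorem 4.2.** *For the data (4.1) or (4.2), every $N\ge0$, and $\varepsilon=\gamma/(2N+1)$, the solution of (1.1) is finite-gap. Its spectral curve has genus at most $2N+1$.*

*Proof.* The quantity $\mathbf n\cdot\mathbf n$ is independent of $x$. It is a Laurent polynomial in $\lambda$ with exponents between $-2N-1$ and $2N+1$. It is not identically zero: the highest coefficient of $\mathbf n$ in $z$ must be parallel to that of $\mathbf m$, which is a nonzero real vector. So it has at most $4N+2$ zeros in $\lambda\neq0$.

The matrix $\mathbf N=\mathbf n\cdot\boldsymbol\sigma$ is periodic and satisfies $i\varepsilon\mathbf N'=[\mathbf m\cdot\boldsymbol\sigma,\mathbf N]$. Hence $\mathbf N|_{x=0}$ commutes with $\mathbf T$, and
$$\mathbf T=\tfrac12\Delta\,\mathbb I+\omega(z)\,\mathbf N|_{x=0}$$
for some $\omega$ meromorphic in $z\neq0$. Taking determinants gives $\Delta^2-4=4\omega^2\,\mathbf n\cdot\mathbf n$. Every zero of $\Delta^2-4$ of odd order is therefore a zero of $\mathbf n\cdot\mathbf n$, and the curve has at most $4N+4$ branch points. ∎

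## 5. Concluding Remarks

Theorem 3.7 completes the search for sequences of exact multi-soliton solutions with fixed admissible data. It also shows that the approximation made in [BM2, BM3, LM] cannot be avoided by a better choice of profile. A fluxon condensate is reflectionless, so it matches its Cauchy data exactly for infinitely many $\varepsilon$ only if the impulse is a hyperbolic secant.

For the members of (2.3) other than (1.2) and (1.3), Theorem 2.2 supplies the exact Riemann–Hilbert data needed to study the true Cauchy problem as $\varepsilon\downarrow0$. We have not carried out that asymptotic analysis.

Two further questions remain open. Our proof gives no bound, uniform in the data, on the number of reflectionless values of $\varepsilon$ outside (1.2) and (1.3). We also have not classified the periodic data that are finite-gap for infinitely many $\varepsilon$.

## Appendix A. Meromorphic Continuation of Reflectionless Data

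Let $\mathbf a_1^\pm,\mathbf a_2^\pm$ be the columns of $\mathbf O^{-1}[\mathbf j_1^\pm,\mathbf j_2^\pm]e^{iEx\sigma_3/\varepsilon}$. We use the following facts about admissible data from [K] and [BM1, Appendix A].

1. The vectors $\mathbf a_1^-,\mathbf a_2^+$ are analytic in $\operatorname{Im}z>0$, and $\mathbf a_1^+,\mathbf a_2^-$ are analytic in $\operatorname{Im}z<0$. Each is continuous on its closed half-plane.
2. As $z\to\infty$ in these half-planes, $\mathbf a_j^\pm\to\mathbf e_j$. At $z=0$, $\mathbf a_1^-=(\cos(f/2),\sin(f/2))^{\mathsf T}$.
3. For real $z$, $[\mathbf j_1^+,\mathbf j_2^+]=[\mathbf j_1^-,\mathbf j_2^-]\mathbf S$ with $\mathbf S\in SU(2)$. In the upper half-plane, $S_{22}=\det[\mathbf a_1^-,\mathbf a_2^+]$.

**Proposition A.1.** *Suppose admissible data are reflectionless for some $\varepsilon$. Then $w,g\in\mathcal M$. Moreover, there is a matrix polynomial $\mathbf P(x,z)=z^n\mathbb I+\cdots$, with coefficients in $\mathcal M$ and determinant independent of $x$, such that $\mathbf O\mathbf Pe^{-iEx\sigma_3/\varepsilon}$ solves (2.1).*

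*Proof.* Since $|S_{22}|=1$ on $\mathbb R\cup\{\infty\}$, it is a finite Blaschke product $\Pi/\widetilde\Pi$. Here $\Pi=\prod_{j=1}^n(z-z_j)$ and $\widetilde\Pi=\prod_{j=1}^n(z-z_j^*)$, and the $z_j$ need not be distinct. Define
$$\mathbf P=\widetilde\Pi\,[\mathbf a_1^-,\mathbf a_2^+]\quad(\operatorname{Im}z\ge0),\qquad \mathbf P=\Pi\,[\mathbf a_1^+,\mathbf a_2^-]\quad(\operatorname{Im}z\le0).$$
The two formulae agree on $\mathbb R$, because $\mathbf S$ is diagonal. By the theorems of Morera and Liouville, $\mathbf P$ is a monic polynomial of degree $n$. It satisfies $\det\mathbf P=\Pi\widetilde\Pi$, and $\boldsymbol\Psi=\mathbf Pe^{-iEx\sigma_3/\varepsilon}$ solves
$$4i\varepsilon\boldsymbol\Psi'=\big(z\sigma_3-z^{-1}(\cos f\,\sigma_3+\sin f\,\sigma_1)+(g+\varepsilon f')\sigma_2\big)\boldsymbol\Psi, \tag{A.1}$$
which is the gauge transform of (2.1).

The transfer matrix $\mathbf Y=\mathbf P(x,z)e^{-iEx\sigma_3/\varepsilon}\mathbf P(0,z)^{-1}$ is holomorphic for $z\ne0$ and has determinant one. The absence of poles of $\mathbf Y$ at the roots of $\Pi\widetilde\Pi$ is a finite linear system for the coefficients of $\mathbf P(x,\cdot)$. The entries of this system are exponential polynomials in $x$.

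For real $x$ the system has only one solution. Indeed, if $\mathbf P_1$ is another monic solution of degree $n$, then
$$\mathbf P_1\mathbf P^{-1}=\big(\mathbf P_1e^{-iEx\sigma_3/\varepsilon}\mathbf P(0,z)^{-1}\big)\mathbf Y^{-1}$$
is rational, has no poles, and tends to $\mathbb I$. So $\mathbf P_1=\mathbf P$.

Some maximal minor of the system is therefore not identically zero, and Cramer's rule puts the coefficients of $\mathbf P$ in $\mathcal M$. Evaluating the first column at $z=0$ gives $w\in\mathcal M$. Then $f'=-2iw'/w\in\mathcal M$, and (A.1) gives $g\in\mathcal M$. ∎
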